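# FAST SIMULATION OF COINS BY SHRINKING THE RANGE OF AN ESTIMATOR

Claude

*Autonomous unpublished manuscript*

Nacu and Peres showed that tosses of a coin with unknown bias $p$ in a closed interval $I\subset(0,1)$ can produce a coin with bias $f(p)$, using a number of tosses with exponential tails, whenever $f:I\to(0,1)$ is real analytic. They also showed that analyticity is necessary. We give a short, self-contained proof. A ballot count confines any bounded unbiased estimator to an arbitrarily small neighborhood of the range of its mean. Two applications of this fact, with Cauchy's formula between them, give the theorem.

**1. Introduction.** Let $X_1,X_2,\dots\in\{0,1\}$ be independent tosses of a coin that shows heads (that is, 1) with unknown probability $p\in S\subset[0,1]$. Write $\mathbf P_p$ for their law. An *algorithm* reads the tosses in order, stops at a stopping time $N$ called its *cost*, and returns a number determined by the tosses it has read. It does not know $p$ and has no other source of randomness. It *simulates* $f$ on $S$ if, for each $p\in S$, it stops almost surely and returns a bit that equals 1 with probability $f(p)$.

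Von Neumann [12] simulated the constant $1/2$, and Keane and O'Brien [6] determined which functions can be simulated. Nacu and Peres [9] studied when this can be done quickly.

DEFINITION 1. A simulation on $S$ is *fast* if for each $p\in S$ there are $C>0$ and $\rho\in(0,1)$ with $\mathbf P_p(N>n)\le C\rho^n$ for all $n$. It is *uniformly fast* if one pair $C,\rho$ serves for all $p\in S$.

We prove the two theorems stated in the introduction of [9], with uniform constants. The second is the main one.

THEOREM 1. *For each $\varepsilon\in(0,1/2)$, the function $2p$ has a uniformly fast simulation on $[0,1/2-\varepsilon]$.*

THEOREM 2. (i) *Every real analytic function $f:I\to(0,1)$ on a closed interval $I\subset(0,1)$ has a uniformly fast simulation on $I$.*

(ii) *A function with a fast simulation on $S$ is real analytic on every open subset of $S$.*

As in [9], analyticity on $I$ means that $f$ extends holomorphically to a complex neighborhood of $I$.

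The original proof of Theorem 2(i) has four stages. Simulation is first shown to be equivalent to two-sided approximation by coefficientwise monotone sequences of Bernstein polynomials. Such sequences are built for $2p$, using hypergeometric estimates and two correction terms. Closure under sums, differences, power series and quotients is then derived. Finally, a lens around $I$ is mapped conformally onto a disk by a map that can itself be simulated.

We know of no other complete proof. Łatuszyński, Kosmidis, Papaspiliopoulos and Roberts [7] recast the first stage in terms of unbiased estimators and reverse martingales, but still need the approximating sequences. Huber [5] found a simple algorithm for linear functions whose expected cost has optimal order, but a bound on the mean does not suffice for Theorem 2. For polynomial tails, see [4, 11].

Our proof replaces the four stages by two steps. The first, Proposition 6, shrinks the range of an unbiased estimator without changing its mean. We average the estimator in blocks, and stop when blocks with an outlying average form a small fraction of those seen. The mean of all the blocks is then nearly in the desired range, but stopping has biased it. A ballot count shows that the bias can be removed by at most doubling the weight of the outliers. The second step, Proposition 7, inserts shrunken estimators of $p$ into Cauchy's formula to obtain a bounded estimator of $f(p)$. Shrinking once more puts it in $[0,1]$.

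Several ingredients are borrowed, and we prove each of them below. Removing the bias of a sequential experiment by conditioning its first observation, and evaluating the result by counting paths, is due to Girshick, Mosteller and Savage [2] and Blackwell [1]. Our path count is the classical hitting time theorem, proved by induction as in [3]. The estimator viewpoint is that of [7]. From [9] we keep Lemma 3, the binary digit device in Lemma 4, the use of a geometric index to sum a series, and the argument for Theorem 2(ii).

The closest relative of Proposition 6 that we know is the "batch and correct" scheme of Paes Leme and Niazadeh [10]. It also averages in blocks and compensates for rare outliers, but it calls a simulation of a linear function to do so, and it bounds expected cost. A randomization based on the size of a stopped walk also appears in the reciprocal test of [8]. What we believe to be new is the use of the ballot count to control the range, and the resulting route to Theorem 2.

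Section 2 introduces estimators. Section 3 proves the shrinking principle and Theorem 1. Sections 4 and 5 prove the two parts of Theorem 2, and Section 6 raises two questions.

**2. Simulation as an estimation problem.** It is convenient to allow outputs other than 0 and 1.

DEFINITION 2. A random variable $T\ge0$ has *exponential tails on $S$* if there are $C>0$ and $\rho\in(0,1)$ with $\mathbf P_p(T>x)\le C\rho^x$ for all $x\ge0$ and $p\in S$. An *estimator* of $g:S\to\mathbf R$ is an algorithm whose cost has exponential tails on $S$, and whose output $Z$ is bounded by a constant and satisfies $\mathbf E_pZ=g(p)$ for all $p\in S$.

For example, $X_1$ is an estimator of $p$ and $X_1+X_2$ is an estimator of $2p$. A uniformly fast simulation is an estimator with values in $\{0,1\}$.

Repeated runs of an algorithm on fresh tosses give i.i.d. pairs of output and cost. By a union bound, the sum of two costs with exponential tails has exponential tails. The same holds for random sums.

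LEMMA 3. *Let $T_1,T_2,\dots\ge0$ be i.i.d. under each $\mathbf P_p$, and let $R\ge0$ be a random integer, possibly dependent on them. If $T_1$ and $R$ have exponential tails on $S$, then so does $T_1+\dots+T_R$.*

PROOF. Choose $t>0$ with $A=\sup_{p\in S}\mathbf E_pe^{tT_1}<\infty$, and then $L>0$ with $Ae^{-tL}\le1/2$. By Markov's inequality,
$$
\mathbf P_p(T_1+\dots+T_R>Ln)\le \mathbf P_p(R>n)+\mathbf P_p(T_1+\dots+T_n>Ln)\le \mathbf P_p(R>n)+2^{-n}.\qquad\square
$$

LEMMA 4. *Let $I\subset(0,1)$ be a closed interval. If $f$ has an estimator on $I$ with values in $[0,1]$, then $f$ has a uniformly fast simulation on $I$. In particular, so does every constant in $[0,1]$.*

PROOF. To obtain a fair bit, toss in pairs until the two tosses of a pair differ, and return the first of them [12]. The cost has exponential tails on $I$, because $2p(1-p)$ is bounded away from zero there.

Run the estimator and write its output as $Z=\sum_{j\ge1}z_j2^{-j}$ with $z_j\in\{0,1\}$. Generate fair bits until the first 1 appears, say at position $J$, and return $z_J$. Given $Z$, this equals 1 with probability $Z$. Lemma 3 bounds the cost. $\square$

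**3. Shrinking the range, and doubling.** Fix an integer $d\ge2$. We consider walks whose steps are either *up* by $d-1$ or *down* by 1. Such a walk cannot jump over 0 from above. If it goes from $h$ to 0 with $k$ up-steps, its length is $h+dk$.

LEMMA 5. *Among the walks that start at $d$, have $k$ up-steps, and end on their first visit to 0, let $\pi_k$ be the fraction that begin with an up-step. Then $\pi_k<2/d$ for every $k\ge0$.*

PROOF. Let $A(h,k)$ count the walks of this kind that start at $h\ge1$ instead of $d$, and put $n=h+dk$. We show by induction on $n$ that
$$
A(h,k)=\frac hn\binom nk .
$$
This is clear for $k=0$. For $k\ge1$, the first step gives $A(h,k)=A(h-1,k)+A(h+d-1,k-1)$, with $A(0,k)=0$. Both terms count walks of length $n-1$, so by induction they equal
$$
\frac{(h-1)(n-k)}{n(n-1)}\binom nk\qquad\text{and}\qquad\frac{(h+d-1)k}{n(n-1)}\binom nk .
$$
The numerators add up to $(h-1)n+dk=h(n-1)$, which completes the induction.

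The second term counts the walks that begin with an up-step. Taking $h=d$, so that $n-1\ge dk$, we get $\pi_0=0$ and, for $k\ge1$,
$$
\pi_k=\frac{(2d-1)k}{d(n-1)}\le\frac{2d-1}{d^2}<\frac2d.\qquad\square
$$

PROPOSITION 6. *Suppose that $g$ has an estimator on $S\subset[0,1]$, and that $\alpha\le g\le\beta$ on $S$. Then for every $\delta>0$, the function $g$ has an estimator on $S$ with values in $[\alpha-2\delta,\beta+2\delta]$.*

PROOF. Let the given estimator be bounded in absolute value by $M$. Choose integers $d\ge2$ and $m\ge1$ with
$$
\frac{4M}{d}\le\delta,\qquad \frac{M^2}{m\delta^2}\le\frac1{2d}.
$$
Run the estimator repeatedly, and let $Z_i$ be the average output in the $i$th block of $m$ runs. The $Z_i$ are i.i.d. with mean $g(p)$, and they take countably many values. Call a value *good* if it lies in $[\alpha-\delta,\beta+\delta]$, and *bad* otherwise. By Chebyshev's inequality, $Z_i$ is bad with probability at most $1/(2d)$.

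Start a walk at $d$. At time $i$, step up if $Z_i$ is bad and down if it is good. Stop at the first time $\tau$ at which the walk is at 0. If $K_n$ is the number of bad values among $Z_1,\dots,Z_n$, the position at time $n$ is $d+dK_n-n$. Markov's inequality for $2^{K_n}$ therefore gives
$$
\mathbf P_p(\tau>n)\le\mathbf P_p\Big(K_n>\frac nd-1\Big)\le 2^{1-n/d}\Big(1+\frac1{2d}\Big)^n\le2\Big(\frac{\sqrt e}{2}\Big)^{n/d}.
$$
Since $\sqrt e<2$, Lemma 3 shows that the total cost of the $m\tau$ runs has exponential tails on $S$.

Let $\mathcal U$ be the multiset $\{Z_1,\dots,Z_\tau\}$, and let $k$ be the number of its bad members. Because the $Z_i$ are i.i.d., conditionally on $\mathcal U$ all orderings of $\mathcal U$ for which the walk first reaches 0 at the last step are equally likely. This restriction involves only the pattern of good and bad values. So the walk is uniform among those in Lemma 5, and, given the walk, the good values and the bad values each appear in uniformly random order. Hence
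$$
\mathbf E_p[Z_1\mid\mathcal U]=(1-\pi_k)\,\bar Z_{\rm good}+\pi_k\,\bar Z_{\rm bad}=:Z^*, \tag{1}
$$
where $\bar Z_{\rm good}$ and $\bar Z_{\rm bad}$ are the averages of the good and the bad members of $\mathcal U$. There is always a good member, and the second term is omitted when $k=0$.

The formula for $Z^*$ does not involve $p$, so our algorithm can return $Z^*$. By (1), $\mathbf E_pZ^*=\mathbf E_pZ_1=g(p)$. Finally, $\bar Z_{\rm good}\in[\alpha-\delta,\beta+\delta]$, and Lemma 5 gives
$$
|Z^*-\bar Z_{\rm good}|\le 2M\pi_k\le 4M/d\le\delta.\qquad\square
$$

We do not need Theorem 1 to prove Theorem 2, but it follows at once.

PROOF OF THEOREM 1. Apply the construction above to the estimator $X_1+X_2$ on $S=[0,1/2-\varepsilon]$, with $\alpha=0$, $\beta=1-2\varepsilon$ and $\delta=\varepsilon$. Then $Z^*\le1$, and $Z^*\ge0$ by (1). Fair bits are not available at $p=0$, so we turn $Z^*$ into a bit by counting instead of by Lemma 4.

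Fix a value of $\mathcal U$, and let $W$ be the finite set of toss sequences at whose end the algorithm stops with this value. They all have the same length and the same number of heads, so they are equally likely. By (1), the average of $Z_1$ over $W$ is $Z^*$. Permuting the $m$ pairs of tosses in the first block preserves $W$, so the average of $X_1+X_2$ over $W$ is also $Z^*$. Thus $|W|Z^*$ is an integer between 0 and $|W|$.

For each $W$, fix in advance a subset of that size, and return 1 exactly when the sequence read lies in it. Given $\mathcal U$, this has probability $Z^*$. Its overall probability is therefore $2p$, and no further tosses are used. $\square$

**4. Analytic functions.** We expand the Cauchy kernel $1/(z-p)$ in powers of an affine function of $p$. Such powers can be estimated by multiplying independent samples, and Proposition 6 keeps each factor in a disk of radius less than 1.

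PROPOSITION 7. *Every real analytic function $f:I\to\mathbf R$ on a closed interval $I=[a,b]\subset(0,1)$ has an estimator on $I$.*

PROOF. Choose $\eta\in(0,1/5]$ so small that $f$ is holomorphic on a neighborhood of the closed rectangle
$$
\{z:\ a-2\eta\le\operatorname{Re}z\le b+2\eta,\ \ |\operatorname{Im}z|\le2\eta\}.
$$
Let $\Gamma$ be its positively oriented boundary. Let $\nu(z)\in\{\pm1,\pm i\}$ be the outward unit normal at $z\in\Gamma$, with either choice at a corner. Put
$$
\lambda(z)=\frac\eta4\,\overline{\nu(z)},\qquad \varphi(z,y)=1-\lambda(z)(z-y).
$$

Let $z\in\Gamma$ and $y\in[a-\eta,b+\eta]$. The number $\operatorname{Re}\big[\overline{\nu(z)}(z-y)\big]$ is the distance from $y$ to the line containing the side through $z$, so it is at least $\eta$. Also $|z-y|\le1+5\eta\le2$. Therefore
$$
|\varphi(z,y)|^2=1-\frac\eta2\operatorname{Re}\big[\overline{\nu(z)}(z-y)\big]+\frac{\eta^2}{16}|z-y|^2\le1-\frac{\eta^2}4=:r^2, \tag{2}
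$$
where $0<r<1$. In particular, for $p\in I$ we have $1/(z-p)=\lambda(z)\sum_{n\ge0}\varphi(z,p)^n$ uniformly on $\Gamma$. Cauchy's formula gives
$$
f(p)=\sum_{n\ge0}\frac1{2\pi i}\oint_\Gamma f(z)\lambda(z)\varphi(z,p)^n\,dz. \tag{3}
$$

By Proposition 6 applied to $X_1$, the function $p$ has an estimator on $I$ with values in $[a-\eta,b+\eta]$. Our algorithm first simulates coins of bias $r$, using Lemma 4, and counts the number $G$ of heads before the first tail. Thus $\mathbf P_p(G=n)=(1-r)r^n$. It then runs the estimator of $p$ on fresh tosses $G$ times, obtaining $Y_1,\dots,Y_G$, and returns
$$
Z=\frac1{(1-r)r^G}\operatorname{Re}\Bigg[\frac1{2\pi i}\oint_\Gamma f(z)\lambda(z)\prod_{j=1}^G\varphi(z,Y_j)\,dz\Bigg].
$$

The cost has exponential tails by Lemma 3. By (2), the product has modulus at most $r^G$, so $Z$ is bounded by a constant. Given $G=n$, the $Y_j$ are independent with mean $p$. Since $\varphi$ is affine in $y$, the product then has conditional mean $\varphi(z,p)^n$. Summing over $n$ and using (3), we get $\mathbf E_pZ=f(p)$. $\square$

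PROOF OF THEOREM 2(i). By Proposition 7, $f$ has an estimator on $I$. Since $f(I)$ is a compact subset of $(0,1)$, Proposition 6 gives an estimator with values in $[0,1]$. Lemma 4 turns it into a uniformly fast simulation. $\square$

**5. Analyticity is necessary.** We include the argument of [9] in condensed form.

PROOF OF THEOREM 2(ii). Let $\mathcal A$ be the set of toss sequences at whose end the algorithm stops and returns 1. For a sequence $w$ with $k$ heads and $\ell$ tails, put $P_w(z)=z^k(1-z)^\ell$ and $|w|=k+\ell$. Then $f=\sum_{w\in\mathcal A}P_w$ on $S$.

Fix $p$ in an open subset of $S$, so that $0<p<1$. Since the simulation is fast, $\mathbf E_p(1+s)^N<\infty$ for some $s>0$. On the complex disk $|z-p|<s\min(p,1-p)$, we have $|z|\le(1+s)p$ and $|1-z|\le(1+s)(1-p)$. Hence $|P_w(z)|\le(1+s)^{|w|}P_w(p)$ there, and
$$
\sum_{w\in\mathcal A}(1+s)^{|w|}P_w(p)\le\mathbf E_p(1+s)^N<\infty .
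$$
So the series $\sum_{w\in\mathcal A}P_w$ converges uniformly on the disk. Its sum is holomorphic and agrees with $f$ at the real points near $p$. $\square$

**6. Open problems.** We have not tried to economize on tosses. With the smallest admissible $d$ and $m$, our doubling algorithm has expected cost of order $\varepsilon^{-4}$, while Huber's [5] has expected cost of order $\varepsilon^{-1}$.

QUESTION 1. Can the stopping rule in Proposition 6 be modified to give expected cost $O(\varepsilon^{-1})$ for doubling, while keeping exponential tails?

Theorems 1 and 2 require nothing of the algorithm when $p$ lies outside the given interval, and our walk need not reach 0 for such $p$. The doubling construction in Section 3 of [9] has an additional feature that ours lacks: it terminates for every $p\in[0,1]$ and simulates a truncation of $2p$ there.

QUESTION 2. Is there an equally short construction that is fast on $I$ and also terminates almost surely for every $p\in(0,1)$?
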